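\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}\newcommand{\fh}{\mathfrak h}\newcommand{\fI}{\mathfrak i}
\newcommand{\fn}{\mathfrak n}\newcommand{\fu}{\mathfrak u}\newcommand{\fv}{\mathfrak v}\newcommand{\fz}{\mathfrak z}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}\newcommand{\cT}{\mathcal T}\newcommand{\cY}{\mathcal Y}
\newcommand{\db}{\bar\partial}\newcommand{\w}{\wedge}\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Dom}{Dom}\DeclareMathOperator{\Heis}{Heis}
\newtheorem{thm}{Theorem}[section]\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}\newtheorem{cor}[thm]{Corollary}
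\theoremstyle{definition}\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[LCK structures on solvmanifolds]{Locally conformally K\"ahler structures on solvmanifolds without invariance assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, up to finite covers, the solvmanifolds that carry a strict locally conformally K\"ahler structure. Neither the metric nor the complex structure is assumed invariant. There are three families: Heisenberg nilmanifolds, Oeljeklaus--Toma manifolds with one complex place, and higher-dimensional analogues of the Inoue surface $S^+$. Each family carries invariant structures. The result holds for all closed aspherical manifolds with virtually polycyclic fundamental group, and it contains Ugarte's conjecture on nilmanifolds.
\end{abstract}
\maketitle

\section{Introduction}

A Hermitian manifold is \emph{locally conformally K\"ahler} (LCK) when its fundamental form $g$ satisfies $dg=\theta\w g$ for a closed $1$-form $\theta$, the \emph{Lee form}. The structure is \emph{strict} when $\theta$ is not exact, and \emph{Vaisman} when $\theta$ is nonzero and parallel.

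Many compact examples are solvmanifolds, that is, quotients of simply connected solvable Lie groups by lattices. They include the Heisenberg nilmanifolds and the Oeljeklaus--Toma manifolds with one complex place \cite{OT,Kas}. It is natural to ask which solvmanifolds are LCK. For invariant structures there are answers for nilpotent groups \cite{Sa}, for abelian complex structures \cite{AO1}, for almost abelian groups \cite{AO2}, and for a class of meta-abelian groups \cite{Kan}.

When the complex structure is arbitrary, one cannot reduce to the Lie algebra. Ugarte \cite{Ug} conjectured that a strict LCK nilmanifold is a quotient of $\R\times\Heis_{2n-1}$, where $\Heis_{2n-1}$ is the Heisenberg group; see the survey \cite{AO3}. Bazzoni \cite{Ba} proved this for Vaisman structures, and Gomes \cite{Go} treated Vaisman structures on all solvmanifolds. The K\"ahler analogue is known: a closed aspherical K\"ahler manifold with virtually solvable fundamental group is finitely covered by a torus \cite{BC}.

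We answer the question up to finite covers. Complex surfaces are covered by \cite{Ha}, so we assume $n\ge3$.

\begin{thm}\label{main}
Let $M$ be a compact aspherical complex manifold of dimension $n\ge 3$ with virtually polycyclic fundamental group. If $M$ admits a strict LCK metric, then $\pi_1(M)$ is abstractly commensurable with one of the following groups:
\begin{enumerate}
\item[(i)] $\Z\times\Heis_{2n-1}(\Z)$;
\item[(ii)] $\cO_E^\times\ltimes\cO_E$, where $E$ is a number field of degree $n+1$ with exactly one complex place;
\item[(iii)] $\cO_E^\times\ltimes\Heis(\cO_E)$, where $n=2r$ and $E$ is a quadratic extension of a totally real field of degree $r$, with exactly two real places.
\end{enumerate}
Conversely, each of these groups is commensurable with the fundamental group of a solvmanifold with an invariant strict LCK structure.
\end{thm}

The groups in (iii) are defined in Example \ref{ex}. The theorem classifies the underlying manifolds. We do not classify their complex structures.

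Our starting point is the theorem of Gentili and Otiman \cite{GO} that the Lee class is pseudoeffective; see also \cite{PSY}. We use index theory on large manifolds in the manner of Gromov and Lawson \cite{GL}. The convexity arguments of Section 6 are modelled on the Koszul--Vey theory of divisible convex domains.

The article is organized as follows. Section 2 contains notation and the examples. In Section 3 we construct holomorphic sections on the universal cover. In Section 4 they yield a foliation with flat leaves. Section 5 treats the case in which the Lee class is nontrivial along the leaves, which gives (i). In the other case we study the leaf space in Section 6, and in Section 7 Galois conjugation leads to (ii) and (iii).

\section{Preliminaries}

\subsection{Notation}
We normalize $dd^c=i\partial\db$, and a metric $e^{-\varrho}$ has curvature $dd^c\varrho$. The letters $C,c$ denote positive constants.

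Let $M$ be as in Theorem \ref{main}, with universal cover $X$ and deck group $\Gamma$. Objects on $M$ are identified with $\Gamma$-invariant objects on $X$. There are a function $f$ on $X$ and a nontrivial character $\chi:\Gamma\to\R_+$ such that
\[ \omega=e^fg\ \text{ is K\"ahler},\qquad f\circ\gamma=f+\log\chi(\gamma). \]

After passing to a finite cover we may assume the following \cite{BK}. The group $\Gamma$ is a lattice in a simply connected solvable group $G$. The groups $\Ad\Gamma$ and $\Ad G$ have the same connected Zariski closure, and $\chi$ extends to $G$. The Fitting subgroup $\Gamma_N$ is a lattice in the nilradical $N$, and $\Gamma/\Gamma_N$ is abelian. All real weights of $\Ad\Gamma$ are positive. We fix a smooth equivariant map $h_0:X\to G$. It is a proper quasi-isometry of degree $\pm1$.

\subsection{The examples}
The groups (i) and (ii) are realized by Heisenberg nilmanifolds and by Oeljeklaus--Toma manifolds \cite{AO3,OT,Kas}.

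\begin{ex}\label{ex}
Let $E/F$ be as in (iii), with conjugation $a\mapsto a^*$, and choose $0\ne\delta\in\cO_E$ with $\delta^*=-\delta$. Let $\Heis(\cO_E)=\cO_E\times\cO_F$, with product
\[(a,t)(b,t')=(a+b,\ t+t'+\delta(ab^*-a^*b)).\]
A unit $u$ acts by $(ua,uu^*t)$. This group is a lattice in a product of $r$ copies of $\Heis_3$, one for each place of $F$.

The copy at the split place acts on $\mathbb H\times\C$ by $(w,z)\mapsto(w+a_1,z+a_2w+t)$. There $u$ acts by $(u_1w,u_1u_2z)$, where $u_1,u_2$ are its real conjugates. The other copies act in the standard way on the Siegel domains $\{\operatorname{Im}w_j>|z_j|^2\}$, $2\le j\le r$. There $u$ acts by $(|u'_j|^2w_j,u'_jz_j)$, where $u'_j$ is a complex conjugate of $u$.

By Dirichlet's theorem, a torsion-free subgroup $U\cong\Z^r$ of finite index in $\cO_E^\times$, with $u_1,u_2>0$, makes $U\ltimes\Heis(\cO_E)$ a lattice in a solvable group acting simply transitively on the product. The function
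\[ \frac{(\operatorname{Im}z)^2}{\operatorname{Im}w}+\frac1{\operatorname{Im}w}\prod_{j=2}^r(\operatorname{Im}w_j-|z_j|^2)^{-2} \]
is strictly plurisubharmonic. The Heisenberg groups change it by pluriharmonic functions. A unit multiplies it by $u_1u_2^2$, because $u_1u_2\prod|u'_j|^2=1$. So it defines an invariant strict LCK structure.
\end{ex}

For $r=1$ this is an Inoue surface $S^+$. Other generalizations of $S^+$, without LCK claims being needed here, appear in \cite{MO,Pe}.

\subsection{Plurisubharmonic weights}
By \cite[Theorem 1.1]{GO}, there is a plurisubharmonic (psh) function $\varphi_0$ on $X$ such that $\varphi_0-f$ is $\Gamma$-invariant.

\begin{lem}\label{weight}
Let $0<\e<1$, $S\ge2$ and $S'=Se^{6/\e}$. There are smooth functions $\varphi_1\le f$ and $\psi$ on $X$, with $\varphi_1-f$ invariant under $\Gamma$ and $\psi$ invariant under $\ker\chi$, such that
\[\int_M(f-\varphi_1)\le C,\qquad 0\le\psi\le C+2\max(f,0)/S,\qquad \Theta:=\omega+dd^c\psi\ge\omega/2 .\]
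Moreover, let $b$ be the truncation to $[-3,3]$ of $3-\e\log(\max(-\varphi_1,S)/S)$. Then $|db|^2_\Theta\le C\e$. The constant $C$ does not depend on $\e$ or $S$.
\end{lem}
\begin{proof}
By \cite{D1} there are functions $\varphi^\delta$ with $\varphi^\delta-f$ invariant and of maximum $0$, with $e^{\varphi^\delta}$ continuous, and with $dd^c\varphi^\delta\ge-\delta g$. The function $\tilde\varphi=\log(e^{\varphi^\delta}+\delta e^f)-1<f$ is continuous and satisfies $dd^c\tilde\varphi\ge-\delta g-C\delta e^{-\tilde\varphi}\omega$. For small $\delta$, Richberg smoothing gives $\varphi_1$ with $dd^c\varphi_1\ge-\omega/2$ on $\{\varphi_1\ge-2S'\}$. The $L^1$ bound is the compactness of normalized quasi-psh functions.

Put $\psi=\lambda(\varphi_1)$, where $\lambda$ is convex, vanishes on $(-\infty,-2S']$, and satisfies $\lambda'\le2\e/S$, $\lambda(0)\le C$ and $\lambda''(x)\ge\e/x^2$ on $[-S',-S]$.
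\end{proof}

\section{Holomorphic sections on the universal cover}

Let $\beta$ be a closed real $(1,1)$-form on $M$, and let $u\le0$ be a quasi-psh function with
\begin{equation}\label{bu}
\beta+dd^cu\ge0,\qquad e^{-u}\in L^{2n}(M).
\end{equation}
Since $X$ is contractible, it has a Hermitian holomorphic line bundle $L$ with curvature $\beta+\omega$. Our aim is to find sections of $K_X\otimes L$ concentrated where $\omega$ is small.

\begin{prop}\label{sections}
There are $c,C>0$ such that for every $S$ some $s\in H^0(X,K_X\otimes L)$ satisfies
\[\int_{f\le0}|s|^2\le C,\qquad \int_{f\le-S}|s|^2\ge c.\]
\end{prop}

By \cite{D2} there are smooth $u_\delta\downarrow u$ with $\beta+dd^cu_\delta\ge-\lambda_\delta g$, where the $\lambda_\delta$ are uniformly bounded and tend to $0$ almost everywhere. Let $\psi,\Theta$ be as in Lemma \ref{weight}, and use the weight $e^{-u_\delta-\psi}$.

\begin{lem}\label{BK}
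Fix a K\"ahler form $\Omega$ on $X$ and a compact set. For $(n,q)$-forms $v$ supported in this set, as $\delta\to0$,
\[\langle[\Theta,\Lambda_\Omega]v,v\rangle\le\|\db v\|^2+\|\db^*v\|^2+o(1)\|v\|^2 .\]
\end{lem}
\begin{proof}
Let $\sigma=*v$, an $(n-q,0)$-form. The Bochner--Kodaira identity gives
\[\|\db v\|^2+\|\db^*v\|^2\ge\|\db\sigma\|^2+\langle[\Theta,\Lambda_\Omega]v,v\rangle-C\int\lambda_\delta|\sigma|^2e^{-u_\delta}.\]
By the H\"older and Sobolev inequalities, the last term is at most
$C\|\lambda_\delta e^{-u}\|_{L^n}(\|\db\sigma\|^2+\|\sigma\|^2)$.
\end{proof}

Call a K\"ahler manifold $(W,\Theta)$ \emph{nearly complete} if it has closed forms $\Omega_j\ge0$ of locally bounded mass and compactly supported functions $0\le\zeta_j\le1$, such that $\zeta_j\to1$ locally in measure and $\sup|d\zeta_j|_{\Theta+\Omega_j}\to0$.

\begin{lem}\label{Hor}
Let $(W,\Theta)$ be nearly complete, with a line bundle of curvature $\ge\Theta$. Then every compactly supported $\db$-closed $L^2$ form $v$ of type $(\dim W,1)$ equals $\db w$ with $\|w\|\le\|v\|_\Theta$. The manifold $(X,\Theta)$ is nearly complete, and the conclusion holds for $L$ with the weight $e^{-u-\psi}$.
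\end{lem}
\begin{proof}
Use the metric $\Theta+\Omega_j$. For a test form $\alpha$ with projection $\alpha_1$ to $\ker\db$, the Bochner--Kodaira inequality for $\zeta_j\alpha_1$ gives
\[|\langle v,\alpha\rangle|\le|\langle v,\zeta_j\alpha_1\rangle|+\|(1-\zeta_j)v\|\|\alpha\|\le\|v\|_\Theta\|\db^*\alpha\|+o(1)\|\alpha\|.\]
Hence $v=\db w_j+r_j$ with $\|w_j\|\le\|v\|_\Theta$ and $\|r_j\|_{\Theta+\Omega_j}\to0$. By Cauchy--Schwarz and the mass bound, $r_j\to0$ in $L^1_{loc}$. Take a weak limit of $w_j$.

On $X$, apply Lemma \ref{weight} with $\e_j\to0$ and $S_j\to\infty$. Take $\Omega_j=\Theta_j$ and the cutoffs $(b_j+3)/6$. These are supported where $\omega\ge c_jg$, so slowly varying factors make their supports compact. For the singular weight use Lemma \ref{BK}, with $\delta$ chosen after $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sections}]
A series of subgroups of $G$, each normal of codimension one in the previous one, gives coordinates $t_1=\log\chi,t_2,\dots,t_{2n}$. The form $dt_i$ is bounded wherever $t_1,\dots,t_{i-1}$ are bounded. Pull these coordinates back by $h_0$. Fix a small $\e$, take $S$ large, and let $h:X\to\R^{2n}$ be a smoothing of
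\[(\max(b,\e f-3),\ \delta_2t_2,\dots,\delta_{2n}t_{2n}).\]
The set $B=\{|h|\le2\}$ is compact and lies in $\{\varphi_1\le-S,\ f\le6/\e\}$. The map $h$ has degree $\pm1$ at $0$. Choosing the $\delta_i$ successively small, we get $|dh|_\Theta\le C\sqrt\e$ on $B$. Extend $\Theta|_B$ to a complete Hermitian metric for which this bound holds everywhere.

Let $\mathcal D$ be the Dirac operator on $L$-valued $(n,*)$-forms, for the weight $e^{-u_\delta-\psi}$. On $B$ it is a multiple of $\db+\db^*$. Tensor with the spinor module of $\R^{2n}$ and add Clifford multiplication by $h$. The resulting Callias operator has index $\pm\deg h\ne0$ \cite{An,GL}, and its square is $\mathcal D^2+|h|^2+O(\sqrt\e)$.

Cut off an element of its kernel by a function of $|h|$ and take a component. This gives $v\ne0$, supported in $B$, with $\|\mathcal Dv\|^2\le C\sqrt\e\|v\|^2$. By Lemma \ref{BK} with $\Omega=\Theta$, for small $\delta$ most of the norm of $v$ lies in bidegree $(n,0)$. We obtain sections $s_\delta$ supported in $B$, with $\|s_\delta\|=1$ and $\|\db s_\delta\|^2\le C\sqrt\e$.

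By Rellich's theorem and \eqref{bu}, a limit as $\delta\to0$ has the same properties for the weight $e^{-u-\psi}$. Lemma \ref{Hor} corrects it to a holomorphic section $s$ of weighted norm at most $2$, with weighted mass at least $1/2$ on $B$.

On $\{f\le6/\e+C\}$ the function $\psi$ is bounded. There the sum of $\sup|s|^2$ over the translates of a fundamental domain is at most $C_\e$. The set $B\cap\{f\ge-S/2\}$ projects into $\{f-\varphi_1\ge S/2\}\subset M$, which has measure $O(1/S)$. So it carries weighted mass $o(1)$ as $S\to\infty$. The remaining mass lies in $\{f\le-S/2\}$. As $e^{-u}$ is integrable, the mean value inequality bounds it by a constant times the unweighted mass in $\{f\le-S/2+C\}$.
\end{proof}

\section{A foliation with flat leaves}

\subsection{Bergman functions}
Let $\cB(\beta)$ be the set of functions $P\not\equiv0$ on $M$ that are locally of the form $e^{-\varrho}\|v\|^2$, with $dd^c\varrho=\beta$ and $v$ holomorphic with values in a Hilbert space. This set is closed under sums, and $\cB(\beta)\cB(\beta')\subset\cB(\beta+\beta')$. By Montel's theorem for the kernels $\langle v(x),v(y)\rangle$, it is closed under nonzero locally bounded limits.

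On $\{P>0\}$ the form $\eta_P=\beta+dd^c\log P$ is the pull-back of the Fubini--Study form by $[v]$. The fibres of $[v]$ define a singular holomorphic foliation. Let $N_P^*$ be its saturated conormal sheaf, of rank $m(P)$. The Wronskians $\sum(-1)^iv_i\,dv_0\w\cdots\widehat{dv_i}\cdots\w dv_{m(P)}$ of components of $v$ define
\[\sigma_P\in\cB\big((m(P)+1)\beta+c_1(\det N_P^*)\big),\]
where $c_1$ denotes the curvature of some smooth metric. Put $\kappa=c_1(K_M)$.

\begin{prop}\label{nonvan}
If \eqref{bu} holds, then $\cB(\kappa+\beta)\ne\emptyset$.
\end{prop}
\begin{proof}
Take $s$ from Proposition \ref{sections}. Choose a compactly supported $0\le w_S\le1$, supported in $(-\infty,-S/2)$, with $|w_S'|\le C/S$, and equal to $1$ on the range of $f$ that carries a definite part of the mass of $s$. The functions $\sum_\gamma w_S(\log\chi(\gamma))|s|^2\circ\gamma$ on $X$ are locally bounded, have mass at least $c$ on a fixed compact set, and are invariant up to $O(1/S)$. Each term is the squared norm of a section of a bundle with curvature $\kappa+\beta+\chi(\gamma)\omega$, where $\chi(\gamma)\le e^{-S/2}$. So a limit as $S\to\infty$ lies in $\cB(\kappa+\beta)$.
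\end{proof}

By Skoda's integrability theorem, we get $P_0\in\cB(\kappa)$ and, using $\varphi_0$, some $P_\tau\in\cB(\kappa+\tau\,dd^cf)$ with $\tau>0$. Also, if $\cB(\beta)\ne\emptyset$, then $\cB(\kappa+\beta/j)\ne\emptyset$ for all large $j$.

Let $\cC$ be the smallest $\Q$-vector space of forms that contains $\kappa$, $\R\,dd^cf$ and $dd^cC^\infty(M)$, and that contains $c_1(\det N_P^*)$ whenever $P\in\cB(\beta)$ with $\beta\in\cC$. Write $\cB(\cC)$ for the union of these $\cB(\beta)$. Every element of $\cC$ has a multiple that is the curvature of a line bundle, because $\R\,dd^cf$ comes from flat bundles.

Choose $P_*\in\cB(\cC)$ of maximal rank $m$. Let $\cF$ be its foliation, $\eta=\eta_{P_*}$, and $k=n-m$. \emph{Leaves} are taken in the open set where $P_*>0$ and $\eta$ has rank $m$. A function is \emph{basic} if it is constant on leaves.

By maximality, applied to $PP_*$, the map $[v]$ of any $P\in\cB(\cC)$ is constant on leaves. Applying this to $P+P'$ shows that $P/P'$ is basic for $P,P'\in\cB(\beta)$ and $\beta\in\cC$.

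\begin{lem}\label{k1}
We have $k\ge1$.
\end{lem}
\begin{proof}
Otherwise, on a resolution of the base ideal of $P_*$, a multiple of $\eta$ is the curvature of a semipositive and generically positive line bundle. Then $M$ is Moishezon \cite{Siu}, so it satisfies the $\partial\db$-lemma. Thus we can change $f$ by an invariant function so that $dd^cf=0$. Now $\int_Mdd^c(e^{-(n-1)f})\w\omega^{n-1}=0$ gives $df=0$, which is absurd.
\end{proof}

The next result is our substitute for base point freeness.

\begin{prop}\label{osc}
For each $P\in\cB(\cC)$ there is $C$ such that $P(x)\le CP(x')$ whenever $x$ and $x'$ lie on the same leaf.
\end{prop}
\begin{proof}
Let $P\in\cB(\beta)$. Changing smooth metrics, we may assume that $\kappa$ and $\beta$ are real analytic. Take $P_j\in\cB(\kappa+\beta/j)$ for all large $j$. All these functions are then real analytic.

The monodromy groupoid of the leaves is a connected analytic manifold mapping to $M\times M$. The analytic functions on $M\times M$ that vanish on it form a prime ideal. Hironaka's theorem \cite{Hi}, applied to the zero locus of this ideal, gives a compact analytic manifold $\Sigma\to M\times M$ with three properties. Its image contains that of the groupoid. A function vanishes on an open subset of $\Sigma$ if and only if it belongs to the ideal. The functions $P(x)$ and $P(x')$ are locally monomials times units.

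Write $\rho(P)=P(x)/P(x')$ on $\Sigma$. Both $P_j^j$ and $P_0^jP$ lie in $\cB(j\kappa+\beta)$, so their ratio is basic. Hence $\rho(P)=(\rho(P_j)/\rho(P_0))^j$. The order of $\rho(P)$ along any coordinate hypersurface is therefore divisible by all large $j$, and so it is zero. Thus $\rho(P)$ is bounded.
\end{proof}

In particular, each $P\in\cB(\cC)$ is comparable to a basic function, namely its supremum $\bar P$ along leaves.

Let $M_1=\{P>0\}$, where $P\in\cB(\cC)$ is a product including the factors $P_*$, $\sigma_{P_*}$, $P_0$, $P_\tau$. On $M_1$ the form $\eta$ is smooth, and it has rank $m$ outside a set of codimension two. So for each bounded measurable basic function $\zeta$ with compact support in $M_1$,
\begin{equation}\label{stokes}
d(\zeta\eta^m)=0 .
\end{equation}
The sets $\{\bar P\ge\e\}$ provide an exhaustion by such supports.

Put $\varphi=f+\tau^{-1}\log(P_\tau/P_0)$. This function is pluriharmonic on leaves, and $\varphi-f$ has uniformly bounded oscillation on them. If $k\ge2$, pairing \eqref{stokes} with $d^c(e^{-(k-1)\varphi})\w\omega^{k-1}$ gives $d\varphi\w d^c\varphi\w\omega^{k-1}\w\eta^m=0$. So one of the following holds.

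\smallskip
\noindent\emph{Case I.} The function $\varphi$ is basic.

\noindent\emph{Case II.} We have $k=1$, and $\varphi$ is not basic.

\subsection{The flat structure}

\begin{prop}\label{flat}
There is $P_Z\in\cB(\cC)$ such that on $M_2=\{P_Z>0\}\subset M_1$ the foliation is regular, $\eta$ has rank $m$, and the leaves are complete and flat for the following metric. In Case II the metric is $d\varphi\w d^c\varphi$. In Case I it is a leafwise K\"ahler form $\hat\omega$ on the cover, with $\gamma^*\hat\omega=\chi(\gamma)\hat\omega$. On each leaf, $\hat\omega-\omega$ is a uniform limit of differentials of bounded $1$-forms.
\end{prop}
\begin{proof}
Once regularity is known, completeness follows from Proposition \ref{osc}, since each leaf is relatively compact in $M_2$.

In Case II let $\vartheta=\partial\varphi|_\cF$, a section of the line bundle $\cF^*$. Let $v_0,v_\tau$ define $P_0,P_\tau$ locally. For $\xi\in\cF$,
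\[\tau\vartheta(\xi)\,v_\tau\otimes v_0=\xi v_\tau\otimes v_0-v_\tau\otimes\xi v_0 .\]
So $P_0P_\tau|\vartheta|^2\in\cB(\cC)$, and we include it as a factor of $P_Z$. Where it is nonzero, a generator $\xi$ of $\cF$ has $\xi\varphi\ne0$. Hence $\cF$ is regular there.

In Case I the supremum $\bar f$ of $f$ along leaves satisfies $|\bar f-f|\le C$. Take $s$ from Proposition \ref{sections} with $\beta=0$. Let $\nabla$ be the Chern connection of $|\cdot|^2/P_0$, whose curvature is $\omega+\eta_{P_0}$. Put $p=|s|^2$ and $q=i\nabla s\w\overline{\nabla s}$. Along leaves,
\begin{equation}\label{pq}
dd^c(p/P_0)=(q-p\,\omega)/P_0 .
\end{equation}
Let $0\le w\le1$ have compact support in $(-\infty,-C)$. Multiply \eqref{pq} by $w(\bar f)e^{-k\bar f}\bar P_0\,\omega^{k-1}\w\eta^m$ and apply \eqref{stokes} on an exhaustion. Since $\eta^m$ has finite mass on $M$,
\begin{equation}\label{energy}
\int_Xw(\bar f)e^{-f}q\w g^{k-1}\w\eta^m\le C\int_Xw(\bar f)\,p\,g^k\w\eta^m\le C .
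\end{equation}
With $w_S$ as in Proposition \ref{nonvan}, put
\[R_S=\sum_\gamma w_S(\bar f\circ\gamma)\,p\circ\gamma,\qquad Q_S=\sum_\gamma w_S(\bar f\circ\gamma)\,\chi(\gamma)^{-1}\gamma^*q .\]
Locally the coefficients differ from the constants $w_S(\log\chi(\gamma))$ by $O(1/S)$.

On a ball write $P_0=e^{-\varrho}\|v\|^2$ and $\omega=dd^c\phi$. Represent $\gamma^*s$ by a holomorphic function $s_\gamma$, for the metric $e^{-\varrho-\chi(\gamma)\phi}$. For $\xi\in\cF$ define
\[W_\gamma(\xi)=\chi(\gamma)^{-1/2}(v\,\xi s_\gamma-s_\gamma\,\xi v).\]
Since $\xi v$ is proportional to $v$,
\[P_0\,\chi(\gamma)^{-1}\gamma^*q(\xi,\bar\xi)=e^{-2\varrho-\chi(\gamma)\phi}\,\|W_\gamma(\xi)-\chi(\gamma)^{1/2}(\xi\phi)s_\gamma v\|^2 .\]
By \eqref{energy}, the log-psh function $\sum w_S(\log\chi(\gamma))\|W_\gamma(\xi)\|^2$ has bounded integral against $g^k\w\eta^m$. The density of this measure dominates the squared modulus of a nonzero holomorphic function. So a small power of the sum is bounded in $L^1_{loc}$, and the sum is locally bounded, uniformly in $S$.

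Along a subsequence, $R_S\to P'\in\cB(\kappa)$ and $P_0Q_S\to Q$ on $\cF$. Locally $Q=e^{-2\varrho}\|W\|^2$ for a holomorphic linear map $W$ from $\cF$ to a Hilbert space. Remove the zeros of $P'$ from $M_1$ and put $\hat\omega=Q/(P_0P')$. Since $P_0/P'$ is basic, \eqref{pq} shows that $\hat\omega-\omega$ is the limit of the leafwise exact forms $(Q_S-R_S\omega)/P'$. Their primitives are bounded on each leaf.

Products of components of $W$ and $W_\gamma$ with the Wronskians of $P_*$ are holomorphic forms outside codimension two. By Hartogs' theorem, the forms $\hat\omega^j\w\eta^m$ are thus locally bounded on $M_1$, and the above convergence stays locally bounded after wedging with them. Hence \eqref{stokes} gives
\[\int\zeta e^{-k\bar f}\hat\omega^k\w\eta^m=\int\zeta e^{-k\bar f}\omega^k\w\eta^m .\]
Therefore $\det Q\not\equiv0$, and $e^{-kf}\det Q\in\cB(\cC)$. Include it and $P'$ as factors of $P_Z$.

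The associated map sends $x$ to the $k$-plane $W(\cF_x)$, and it is constant on leaves. So on a leaf $\hat\omega=\sum_{j=1}^ki\alpha_j\w\bar\alpha_j$ with independent holomorphic forms $\alpha_j$. These are closed because $\hat\omega$ is. Thus $\hat\omega$ is flat.

Finally, where $\det Q\ne0$, some $k$ components of $W$ give an isomorphism of reflexive sheaves $\cF\cong\cO^k$. If $\xi\in\cF$ vanishes as a tangent vector at $x$, then every $W_\gamma(\xi)$ vanishes at $x$, and hence so does $W(\xi)$. Therefore $\cF$ is a subbundle of $TM$ there.
\end{proof}

Let $X_2\subset X$ be the preimage of $M_2$. On it, $\cF$ is a Riemannian foliation. Its leaves are closed, have no holonomy, and lie over compact subsets of $M_2$, locally uniformly. So the leaf space $Y$ is a complex manifold with K\"ahler form $\eta$, and $\Psi:X_2\to Y$ is a fibre bundle.

The parallel vector fields along the leaves form a holomorphic bundle $\cT\to Y$. Its local coframes are given by $\vartheta$, or by components of $W$ divided by components of the vectors defining $P_0$ and $P'$. It has the $\Gamma$-invariant metric $d\varphi\w d^c\varphi$ or $e^{-\varphi}\hat\omega$.

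Let $H$ be the closure of the image of $\Gamma$ in the isometry group of $(Y,\cT)$. It is a Lie group acting freely and properly on the bundle of unitary frames of $TY\oplus\cT$. Let $\Gamma_1\subset\Gamma$ be the preimage of the identity component $H^0$.

\begin{lem}\label{nil}
The groups $H^0$ and $\Gamma_1$ are nilpotent.
\end{lem}
\begin{proof}
Pull $X_2$ back to an $H^0$-orbit of frames. The quotient by $\Gamma_1$ is compact, by Proposition \ref{osc}. It carries a Lie foliation modelled on $H^0$, with dense flat leaves. A Riemannian foliation of polynomial growth on a closed manifold has nilpotent structural algebra \cite{Ca}. So $H^0$ is nilpotent.

The kernel of $\Gamma\to H$ is a discrete group of fibrewise translations. It is normalized by a dense subgroup of the connected group $H^0$, so it is centralized by $H^0$. Thus it is central in $\Gamma_1$.
\end{proof}

\section{The Vaisman case}

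\begin{prop}\label{caseII}
In Case II, $\Gamma$ is commensurable with $\Z\times\Heis_{2n-1}(\Z)$.
\end{prop}
\begin{proof}
The function $\varphi$, and hence $f$, is unbounded on each leaf. By the compactness used in Lemma \ref{nil}, $\chi$ is nontrivial on the nilpotent normal subgroup $\Gamma_1$. So $H^*(\Gamma,\R_\chi)=0$, and $\omega=d\alpha$ with $\gamma^*\alpha=\chi(\gamma)\alpha$.

Let $\xi\in\cF$ be the holomorphic vector field on $M_2$ whose flow satisfies $\varphi\circ\Phi_z=\varphi+\operatorname{Re}z$. Add an invariant basic function to $\varphi$ to obtain $\tilde\varphi=f+O(1)$. For basic $\zeta\ge0$, \eqref{stokes} gives
\[\int\zeta e^{-\tilde\varphi}\omega\w\eta^m=\int\zeta e^{-\tilde\varphi}d\varphi\w\alpha\w\eta^m .\]
By Cauchy--Schwarz, $\int\zeta|\xi|_g^2\,\nu\le C\int\zeta\,\nu$, where $\nu=d\varphi\w d^c\varphi\w\eta^m$. The density $\nu/g^n$ is a ratio of elements of $\cB(\cC)$, so it is comparable to a basic function. Taking $\zeta$ to be the inverse of that function gives $\xi\in L^2(M)$. Hence $\xi$ extends holomorphically to $M$.

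On $M_2$ the flow preserves the metric $\eta+d\varphi\w d^c\varphi$ and has relatively compact orbits. So $\Phi_z^*\omega\le Ce^{\operatorname{Re}z}\omega$ locally on $X_2$. For small $\e$, the function $\mu(z)=\exp(-\operatorname{Re}z-\e\sqrt{1+|z|^2})$ satisfies $\Delta\mu\ge\mu/2$. Put
\[U=\int_\C\mu(z)\,|\xi|^2_\omega\circ\Phi_z\,dA(z).\]
Then $U\circ\gamma=\chi(\gamma)U$. Also $0\le U\le Ce^f$ on $X_2$, because $|\xi|_g$ is bounded and $\varphi-f$ has bounded oscillation on leaves. A local K\"ahler potential shows that $dd^c(|\xi|_\omega^2\circ\Phi_z)$ is a positive constant times $\Delta_z\Phi_z^*\omega$. Integrating by parts in $z$, we get $dd^cU\ge c\,\omega$ on $X_2$.

So $U$ extends to a locally bounded function on $X$ with the same properties. The regularization of \cite{D2}, performed with $g$, is equivariant, and its loss of positivity tends to zero for locally bounded functions. We obtain a smooth positive strictly psh automorphic function. Thus $M$ is LCK with potential.

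As $n\ge3$, $M$ deforms to a quasi-regular Vaisman manifold \cite{OV}. Such a manifold has a locally free $2$-torus action with K\"ahler orbifold quotient, and the real Euler class is $(0,[\text{K\"ahler form}])$ in a suitable basis. By asphericity the torus gives a central subgroup $\Z^2\subset\Gamma$. Pass to a finite cover on which $\Gamma/\Z^2$ is torsion-free. The action becomes free, with an aspherical K\"ahler base, which by \cite{BC} we may take to be a torus. The nonzero component of the Euler class is nondegenerate, and the claim follows.
\end{proof}

\section{The leaf space}

From now on we are in Case I. The function $\varphi$ descends to $Y$, so $\chi$ extends to $H$.

\subsection{Translations}
Let $N_1\subset N$ be the Malcev completion of $\Gamma_1$, and let $T$ be the maximal compact subgroup of $H^0$. The map $\Gamma_1\to H^0/T$ extends to a surjection $N_1\to H^0/T$. Its kernel $A$ is connected and normalized by $\Gamma$, so it is normal in $G$. Moreover $H/T=\Gamma N_1/A$, and $\Gamma_1A$ is dense in $N_1$. Let $\fa\subset\fI\subset\fn$ and $\fh$ be the Lie algebras of $A\subset N_1\subset N$ and $H$.

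\begin{lem}\label{periods}
The leaves are isomorphic to $\C^k$, and $A\cong\R^{2k}$. There is an $H$-equivariant $\R$-linear map $a\mapsto a^\sharp$ from $\fa$ to $H^0(Y,\cT)$ that is an isomorphism at each point. The symplectic form $\varpi(a,b)=\hat\omega(a^\sharp,b^\sharp)$ is constant on $Y$.
\end{lem}
\begin{proof}
Suppose a leaf has a nonzero period. The corresponding closed geodesics bound discs of bounded $\omega$-area in $X$, since $\Gamma$ is cocompact and $f$ is bounded on the leaf. But two of them can cobound a holomorphic cylinder of arbitrarily large area. This contradicts the exactness of $\omega$.

By the compactness used in Lemma \ref{nil}, the leaves are quasi-isometric to the nilpotent group $A$, locally uniformly over $Y$. Hence $A\cong\R^{2k}$ \cite{Pa}.

Choose a local holomorphic section $o$ of $\Psi$. If $\gamma\in\Gamma_1$ is close to $1$ in $H$, write $\gamma=n\exp a_\gamma$ with $n\in N_1$ small and $a_\gamma\in\fa$. Define a local holomorphic section of $\cT$ by $b_\gamma(y)=\gamma o(\gamma^{-1}y)-o(y)$. Then $|b_\gamma|+1\asymp|a_\gamma|+1$.

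Fix $R_j\to\infty$ and an ultrafilter. Given $a\in\fa$, choose $\gamma_j\to1$ in $H$ with $a_{\gamma_j}/R_j\to a$, and put $a^\sharp=\lim b_{\gamma_j}/R_j$, using Montel's theorem. By Cauchy's estimates, both $a_\gamma$ and $b_\gamma$ are additive along such sequences up to $o(R_j)$. So $a^\sharp$ does not depend on $\gamma_j$ or $o$, it is linear and equivariant in $a$, and $|a^\sharp|\asymp|a|$.

By Proposition \ref{flat}, a parallelogram spanned by $R_ja^\sharp$ and $R_jb^\sharp$ has $\omega$-area $R_j^2\varpi(a,b)+o(R_j^2)$. When $y$ moves, its edges stay within $o(R_j)$ of their horizontal transports, so the area changes by $o(R_j^2)$. Thus $\varpi$ is constant.
\end{proof}

So $\Gamma$ multiplies $\varpi$ by $\chi$. As $\Gamma_1$ acts unipotently, $\chi(\Gamma_1)=1$. The group $T$ acts trivially on $\fa$, so it acts faithfully on $Y$.

The sections $a^\sharp$ give a holomorphic equivariant period map from $Y$ to the Siegel space of $(\fa,\varpi)$, with Hodge norms $\|a\|_y=|a^\sharp(y)|_{\hat\omega}$. We use two standard facts. First, $\log\|a\|$ is psh. Second, by the Schwarz lemma, along a holomorphic half-plane $\log\|a\|^2$ changes by at most the hyperbolic distance (curvature $-1$).

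\subsection{Maps to projective Hilbert space}
A \emph{coherent map} consists of a unitary representation $V$ of $H$ whose matrix coefficients vanish at infinity, and an equivariant, generically immersive meromorphic map $v:Y\dashrightarrow\mathbb P(V)$. We require its lift to $X$ to be defined by an element of some $\cB(\beta)$.

\begin{lem}\label{coh}
A coherent map exists.
\end{lem}
\begin{proof}
We first show that $(Y,\eta)$ is nearly complete. Normalize $P_Z\le e^{-3}$ and put $x=-\log P_Z$. Since $dd^c\log P_Z\ge-Cg$, for small $\e$ the form $\omega'=\omega+\e\,dd^c(e^f/\log x)$ satisfies
\[\omega'\ge\omega/2+c\,e^fd\log\log x\w d^c\log\log x .\]
Add $\omega'$ to the forms $\Theta_j$ of Lemma \ref{Hor}, and multiply the cutoffs $(b_j+3)/6$ by slowly varying cutoffs in $\log\log x$. We get $\Gamma_1$-invariant $\Omega_j$ and $\zeta_j$ on $X_2$ with $d\zeta_j\w d^c\zeta_j\le o(1)\Omega_j$, and with $P_Z\ge c_j$ on the support of $\zeta_j$.

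For a $\Gamma_1$-invariant form $\alpha$ on $X_2$ define $\Av\alpha=\int_{H^0}h^*\Psi_*(\pi\alpha)\,dh$. Here $\sum_{\Gamma_1}\gamma^*\pi=1$, and the support of $\pi\ge0$ is proper over $Y/H^0$. This operator preserves positivity and commutes with $d$. So $\Av(\omega^k)$ is a constant, which we normalize to $1$. By Cauchy--Schwarz, $\Av(\Omega_j\w\omega^k)$ and $\Av(\zeta_j\omega^k)$ satisfy the same gradient inequality. By Proposition \ref{osc}, the latter is supported in a set on which $H$ acts cocompactly. A further cutoff, slowly varying for $\eta$, makes its support compact.

Next, a multiple of the class of $P_*$ is that of a product $B$ of powers of $K_M$, flat bundles, and bundles $\det N_P^*$. On $X_2$ each factor is the pull-back of a bundle with a linear $H$-action. Indeed, $K_{X_2}=\Psi^*(K_Y\otimes\det\cT^*)$, the character $\chi$ extends to $H$, and $N_P^*$ descends to an invariant subsheaf of $\Omega^1_Y$. Compare the metric that $P_*$ defines on $B$ with a pulled-back invariant metric. The logarithm of the ratio is bounded and pluriharmonic on each leaf, so it is basic. We get an $H$-equivariant Hermitian bundle $B_Y$ whose curvature is a positive multiple of $\eta$.

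Let $V$ be dual to the space of $L^2$ holomorphic sections of $K_Y\otimes B_Y^j$. For large $j$, Lemma \ref{Hor} and the usual peak sections show that evaluation $v$ is generically immersive. The coefficients of $V$ vanish at infinity because $H$ acts properly on $Y$.

By \L ojasiewicz's inequality, through each $x\in X_2$ passes a transversal polydisc of radius $P_Z(x)^C$ that injects into $Y$, and on which all the metrics are controlled by powers of $P_Z$. So the Bergman kernel is $O(P_Z^{-C})$. Its product with a high power of $P_Z$ extends to an element of some $\cB(\beta)$.
\end{proof}

Fix a coherent map. It is holomorphic on an equivariant modification $X'\to X$. Choose a compact $X_c\subset X'$ whose translates cover $X'$, and put $\cY=v(X')$. Let $Y^\circ\subset Y$ be the set where $v$ is a holomorphic immersion, and let $Z'=X'\setminus\Psi^{-1}(Y^\circ)$. Note that $H$ acts properly on $\mathbb P(V)$.

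\begin{lem}\label{proper}
\begin{enumerate}
\item[(i)] The map $v$ has rank $<m$ on every subvariety of $Z'$.
\item[(ii)] The leaves over points $y\in Y^\circ$ with $v(y)$ in a given compact set all meet one compact subset of $X$, and their Hodge norms are uniformly equivalent. In particular $\cY$ is closed and $H$-invariant.
\item[(iii)] We have $T=1$, so that $\fh=\fI/\fa$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Otherwise the generic nearby fibre of $v$ would meet $Z'$. But the leaves over $Y^\circ$ are closed in $X$ and disjoint from $Z'$.

(ii) By properness, $h_0$ maps these leaves over a compact subset of $G/A$, and $f$ is uniformly bounded on them. Trivialize $G\to G/A$ over this compact set. On each leaf the $A$-coordinate is a continuous quasi-isometry $\R^{2k}\to\R^{2k}$, so it takes the value $0$. This gives the compact set.

The $A$-coordinate is also uniformly Lipschitz for $\omega$. Along $a^\sharp$ its asymptotic velocity is $a$, while the mean square $\omega$-speed is $\|a\|_y^2$. Hence $\|a\|_y\ge c|a|$. The Hodge norm has the same volume form as $\varpi$, which gives the upper bound.

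(iii) A partition of unity and a left-invariant contraction of $G/A$ give a locally Lipschitz $T$-invariant map $\pi:\cY\to G/A$ such that $\pi v$ is at bounded distance from $h_0$ modulo $A$. Lifting the bounded difference, we get a map $X'\to G$ that covers $\pi v$ and is at bounded distance from $h_0$. It has degree $\pm1$, so $\pi$ is onto. If $T\ne1$, then by (i) the space $\cY/T$ has Hausdorff dimension $<2m=\dim G/A$. This is a contradiction.
\end{proof}

For $\xi\in\fh$ let $\hat\xi$ be the self-adjoint operator on $V$ with $\exp t\xi=e^{it\hat\xi}$. On $v(Y^\circ)$, the operators $e^{t\hat\xi}$ induce the local flow of $-J\xi$. Choose norms on $\fh$ with $|\Ad(\gamma)\xi|_{\gamma x}=|\xi|_x$, and write $|\xi|_p=|\xi|_x$ for $p=v(x)$. By properness this is well defined up to a bounded factor. Put
\[\rho(p,\xi)=\sup\{t:\ p\in\Dom e^{t\hat\xi}\cap\Dom e^{-t\hat\xi}\}.\]

\begin{lem}\label{flows}
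\begin{enumerate}
\item[(i)] Fix $\xi$. For almost every $y$, the flow line through $y$ exists in $Y^\circ$ on the interior of $\{t:v(y)\in\Dom e^{t\hat\xi}\}$. For every $p\in\cY$, the points $e^{t\hat\xi}p$ lie in $\cY$ on the corresponding open interval.
\item[(ii)] In the state $p\in\cY$, the operator $\hat\xi$ has mean $O(|\xi|_p)$ and variance $\asymp|\xi|_p^2$. Moreover $\rho(p,\xi)\asymp1/|\xi|_p$.
\end{enumerate}
\end{lem}
\begin{proof}
Every point of $X'$ lies on a small disc with boundary outside $Z'$. Apply the maximum principle on such discs to bounded spectral truncations of $e^{\hat\xi}v$. By cocompactness there is $\e>0$ such that
\begin{equation}\label{analytic}
\|e^{\hat\xi}p\|\le C\|p\|\qquad\text{for }p\in\cY,\ |\xi|_p\le\e .
\end{equation}

(i) Suppose a flow line ends at an interior time $t_0$. By Lemma \ref{proper}(ii), $e^{t_0\hat\xi}v(y)\in v(Z')$. The same holds for $t_0+is$ with $s\in\R$, by $H$-invariance. By Lemma \ref{proper}(i), $v(Z')$ is a countable union of holomorphic images of $(m-1)$-dimensional polydiscs.

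For each polydisc, consider the triples $(y,t,w)$ with $e^{t\hat\xi}v(y)=v(w)$, where $t\in\C$ is within the range allowed by \eqref{analytic}. They form an analytic set of dimension at most $m$, because $y$ is locally determined by $(t,w)$. So the points $y$ with uncountably many such $t$ form a null set. A flow line that ends too early meets this null set at a rational time. This proves the first assertion.

By \eqref{analytic} and the closedness of $\cY$, uniformly small steps preserve $\cY$. The second assertion follows by connectedness.

(ii) By \eqref{analytic}, the mean and the variance are continuous on $\cY$. The variance is positive for $\xi\ne0$. Indeed, $T=1$ implies that $\exp\R\xi$ is closed and noncompact, so it has no eigenvector. Cocompactness gives the first two estimates.

Let $\mu(t)$ be the mean along $e^{t\hat\xi}p$. Its derivative is twice the variance, so $\mu'\ge c\mu^2$, and $\mu'\ge c|\xi|_p^2$ for $|t|\le\e/|\xi|_p$. Hence $\mu$ blows up within time $C/|\xi|_p$ in one of the two directions. Together with \eqref{analytic}, this gives the estimate of $\rho$.
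\end{proof}

\subsection{Half-planes}
For a linear functional $D$ on $\operatorname{Hom}(\Gamma/\Gamma_1,\R)$ and a character $\lambda$, write $D(\lambda)=D(\log|\lambda|)$. We call the values of $D$ on the weights of a $\Gamma$-module its \emph{$D$-weights}, counted with multiplicity. Note that $\fh\ne0$: the determinant of $\Gamma$ is $1$ on $\fI$ and $\chi^k$ on $\fa$.

\begin{prop}\label{half}
The socle of the $\Gamma$-module $\fh$ is a sum of lines $\R z_1,\dots,\R z_r$, with characters $e_1,\dots,e_r$.

There are plurisuperharmonic functions $\ell_i$ on $X$, basic on $X_2$, such that $\ell_i\circ\gamma=e_i(\gamma)\ell_i$ and $\log\ell_i$ is locally bounded. They satisfy $z_j\ell_i=0$ and $(Jz_j)\ell_i=\delta_{ij}$.

There are also functionals $D_i$ with $D_i(e_j)=\delta_{ij}$ and the following properties.
\begin{enumerate}
\item[(a)] The $D_i$-weights of $\fh/\R z_i$ lie in $[0,\frac12]$.
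\item[(b)] The $D_i$-weights of $\fn/\fI$ are zero.
\item[(c)] The $D_i$-weights of $\fa$ are within $\frac12$ of $D_i(\chi)/2$. Those of the kernel of $z_i$ on $\fa$ are at least $D_i(\chi)/2$.
\end{enumerate}
\end{prop}
\begin{proof}
An irreducible submodule $\mathfrak b\subset\fh$ is central and has dimension $1$ or $2$, and $\Gamma$ acts on it by similarities. Suppose the dimension is $2$. The set $\{\xi\in\mathfrak b:p\in\Dom e^{\hat\xi}\}$ is convex. By Lemma \ref{flows}, at each interior point the maximal centred chords in all directions have finite and comparable lengths. This fails near a differentiable boundary point. So the socle is a sum of lines.

We may assume $\hat z_i>0$ for all $i$. Indeed, $\hat z_i$ has no kernel, so after a change of sign its positive spectral subspace is nonzero. Replace $v$ by the projection of $v^{\otimes(j+1)}$ to the positive spectral subspace of $V^{\otimes(j+1)}$. For large $j$ this map is generically immersive. To see this, pair it with vectors $a^{\otimes j}\otimes b$, where $a$ has spectrum in some $[\delta,\infty)$, $\delta>0$, and finitely many vectors $b$ of bounded spectrum give local coordinates. Repeat this for each $i$.

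Put $\ell_i(p)=\sup\{t:p\in\Dom e^{t\hat z_i}\}$. Then $\ell_i\asymp1/|z_i|_p$, and $\ell_i\circ\gamma=e_i(\gamma)\ell_i$. Also
\[-\ell_i=\limsup_{R\to\infty}R^{-1}\log\|1_{[R,R+1]}(\hat z_i)v\|\]
agrees almost everywhere with a psh function. Fix $z=z_i$ and $\ell=\ell_i$, and put $\Phi_t=e^{-t\hat z}$, so that $\ell\circ\Phi_t=\ell+t$. For $t\ge0$, $\Phi_t$ is bounded and commutes with $\fh$. So Lemma \ref{flows} gives
\begin{equation}\label{mono}
|\xi|_{\Phi_tp}\le C|\xi|_p .
\end{equation}

\emph{Step 1: a bound at typical boundary points.} The function $s\mapsto\ell(e^{s\hat\xi}p)$ is concave. Let $\xi$ run over a basis of $\fh$ containing the $z_j$. By Fubini's and Alexandrov's theorems, for almost every $p=v(y)$ these functions are twice differentiable at $0$. Let $\ell'$ denote the derivative.

Let $p_\e$ be the point on the $z$-line of $p$ with $\ell=\e$. Then $\rho(p_\e,\xi+\ell'z)\ge c\sqrt\e$, and so $|\xi+\ell'z|_{p_\e}\le C\e^{-1/2}$. For $\xi=z_j$ with $j\ne i$ this forces $\ell'=0$. Indeed, $|z|_{p_\e}\asymp1/\e$, and the lines $\R z_j$ are uniformly transversal for all the norms. This proves $(Jz_j)\ell_i=\delta_{ij}$.

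Compare $p_\e$ with $\Phi_1p_\e$, which stays in a compact set, and translate $p_\e$ into $v(X_c)$. We get a sequence $t\asymp1/\e\to\infty$ and points $x_t'\in X_c$ such that
\begin{equation}\label{lower}
|\xi|_{\Phi_tv(x'_t)}\ge c\,t^{-1/2}\,|\xi\bmod z|\qquad\text{for all }\xi\in\fh .
\end{equation}

\emph{Step 2: passing to typical interior points.} For $p\in\gamma v(X_c)$ and $p'\in\gamma'v(X_c)$, let $d(p,p')$ be the word length of $\gamma^{-1}\gamma'$ in $H$. By properness, $d$ is at most $C$ times one plus the Fubini--Study length of any path in $\cY$ from $p$ to $p'$.

The mean and the standard deviation of $\hat z$ at $\Phi_tp$ are $O(1/(\ell+t))$. So on compact subsets of $X'$, both $d(v,\Phi_tv)$ and $\log\|\Phi_tv\|$ are $O(\log t)$, for a local holomorphic lift of $v$. Hence the holomorphic map $\Phi_tv$ has energy $O(\log t)$ on compact sets. Its images of typical short paths thus have length $O(\sqrt{\log t})$.

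It follows that there are points $x_t$, in a fixed compact subset of $X'\setminus Z'$ and outside any given null set, for which
\begin{equation}\label{close}
d(\Phi_tv(x_t),\Phi_tv(x))=o(\log t)
\end{equation}
in two situations: when $x=ux_t$ with $u$ in a finite generating set of $\Gamma_N$, and when $x$ is in a fixed neighbourhood of $X_c$, outside a set of measure $o(1)$.

Up to $O(1)$, the function $\log|\xi|_{\Phi_tv(x)}$ equals
\[-\log\rho(\Phi_tv(x),\xi)=\limsup_j\ j^{-1}\log\big(\|\hat\xi^j\Phi_tv(x)\|/j!\big),\]
which satisfies the submean inequality in $x$. By \eqref{close}, $|\xi|_{\Phi_tv(x_t')}\le t^{o(1)}|\xi|_{\Phi_tv(x_t)}$ uniformly in $\xi$. So \eqref{lower} holds at $x_t$, with exponent $-\frac12-o(1)$.

\emph{Step 3: the functional.} Choose $\gamma_t$ with $\Phi_tv(x_t)\in\gamma_tv(X_c)$. Along a subsequence put
\[D_i(\lambda)=\lim\ \log|\lambda(\gamma_t)|/\log t .\]
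Since $e_j(\gamma_t)\asymp\ell_j(\Phi_tv(x_t))$, we get $D_i(e_j)=\delta_{ij}$. We have $|\xi|_{\Phi_tv(x_t)}\asymp|\Ad(\gamma_t^{-1})\xi|$, so (a) follows from \eqref{mono} and Step 2.

The group $\Gamma_N$ commutes with $\Phi_t$. By \eqref{close}, each $\gamma_t^{-1}u\gamma_t$ has length $o(\log t)$ in $\Gamma/\Gamma_1$. So $\Ad(\gamma_t^{-1})$ has norm $t^{o(1)}$ on $\fn/\fI$. Its determinant is $1$, which gives (b).

By Lemma \ref{flows}(i), the complex $z$-line through $\Psi(x_t)$ is a half-plane in $Y$. By Lemma \ref{proper}(ii), at time $t$ the Hodge norm of $a$ is comparable to $\chi(\gamma_t)^{1/2}|\Ad(\gamma_t^{-1})a|$. The Schwarz lemma puts it between $ct^{-1/2}|a|$ and $Ct^{1/2}|a|$. If $[z,a]=0$, its logarithm is subharmonic and invariant under real translations, so it is convex in time. As it grows at most logarithmically, it is nonincreasing. This proves (c).
\end{proof}

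\section{The classification}

Write the Zariski closure of $\Ad\Gamma$ in $\operatorname{Aut}(\fn)$ as the semidirect product of a $\Q$-torus and a unipotent group with Lie algebra $\fu$. We use weight spaces for this torus and complexify without changing notation. Each $D_i$ then defines a grading. By Proposition \ref{half}(b), $\fu$ is the sum of $\ad\fI$ and a part of degree $0$.

For $\sigma\in\operatorname{Aut}(\C)$, the conjugate $\fa^\sigma$ is a $\Gamma$-invariant abelian ideal of $\fI$. It has a $\fu$-invariant symplectic form of weight $\chi^\sigma$. Since $\Gamma_1A$ is dense in $N_1$, we have $\fI=\sum_\sigma\fa^\sigma$. The space $\fz=\fI^\fu$ is rational and maps into $\bigoplus\C z_j$. Put $p=\dim\fa^\fu\ge1$.

Fix $z=z_i$ and $D=D_i$. Let $d\ge1$ be the trace of $D$ on $\fh$, and put $c=d/2k$. The trace of $D$ on any rational submodule is zero, so $D(\chi)=-2c$. By Proposition \ref{half}, all $D$-weights of $\fa$ are $<\frac12$. So $z$ lifts to a vector of $\fI$, also written $z$, that spans the part of degree $>\frac12$. Negative degrees occur only in $\fa$.

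\begin{lem}\label{grading}
\begin{enumerate}
\item[(i)] The degrees in $\fh$ belong to $\{0,\frac12,1\}$. The bracket $\fv\times\fv\to\C z$ on $\fv=\fI_{1/2}$ is nondegenerate.
\item[(ii)] We have $\fa=\fa_-\oplus\fa_0\oplus\fa_+$, in degrees $-c-\frac12$, $-c$, $-c+\frac12$. The map $\ad z$ sends $\fa_-$ isomorphically onto $\fa_+$ and kills the rest.
\item[(iii)] If $[z,\fa]=0$, then $z\in\fz$ and $pc=1$. Otherwise $c\le\frac12$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Consider the sum of the radical of this bracket and the parts of $\fh$ with degree in $(0,\frac12)$. By the Jacobi identity it is a submodule. It meets the socle trivially, because the socle has only degrees $0$ and $1$. So it is zero.

(ii) The operator $\ad z$ raises degrees by $1$, and degrees are symmetric about $-c$ through $\varpi$. Now apply Proposition \ref{half}(c).

(iii) The trace of $D$ on $\fz$ is zero. It equals the trace on $\fa^\fu\subset\fa_0\oplus\fa_+$, plus $1$ if $z\in\fz$.
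\end{proof}

\begin{prop}\label{kone}
We have $k=1$.
\end{prop}
\begin{proof}
Suppose $k\ge2$. Some conjugate $\fa'$ of $\fa$, with form $\varpi'$, contains $z$. Let $x\in\fa'$ be a weight vector with $\varpi'(x,z)=1$, and let $j$ be its degree. The other weights of $\fa'$ come in pairs with degrees adding up to $1+j$, and each has degree at most $\frac12$. So $j\le0$.

If $j<0$, then $x\in\fa$ and $[z,x]=0$. By Lemma \ref{grading}(ii) and (iii), $j=-c$ in that case.

Let $U=\fa'\cap\fv$. The identity $\varpi'([w,x],u)=-\varpi'(x,[w,u])$ and Lemma \ref{grading}(i) show that $[\fv,x]$ is the whole space dual to $U$, namely the part of $\fa'$ of degree $j+\frac12$.

\emph{Suppose $j=0$.} All the other degrees are $\frac12$, so $U=[\fv,x]$ is a nonzero symplectic subspace. For $w,w'\in\fv$, the bracket $[w,w']\in\C z$ acts trivially on $\fa'$. Hence $\varpi'([w,x],[w',x])=-\varpi'(x,[w,[w',x]])$ is symmetric in $w,w'$. It is also skew, so it vanishes. This is a contradiction.

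\emph{Suppose $j=-c$ and $[z,\fa]=0$.} Then $\fa\cap\fa'=\C x$ is a submodule, so both $x$ and $z$ lie in $\fz$. Thus $p\ge2$ and $c\le\frac12$. The other degrees of $\fa'$ lie in $\{0,\frac12\}$ and pair to $1-c$. So $c=\frac12$ and $U\ne0$. Then $[\fv,x]\ne0$, contradicting $x\in\fz$.

\emph{Suppose $j=-c$ and $[z,\fa]\ne0$.} Then $\fa_+=[z,\fa]\subset\fa'$ and $[\fv,x]\subset\fa$, so $[\fv,x]=\fa_+$. Choose $a\in\fa_-$ such that $b=[z,a]$ satisfies $\varpi(a,b)\ne0$. Choose $w\in\fv$ with $[w,x]=b$, and $u\in U$ with $\varpi'(u,b)=1$. The invariance of $\varpi'$ gives $[w,u]=z$ and $[u,a]=-x$. Therefore
\[[w,[u,a]]=-b,\qquad [u,[w,a]]=[w,[u,a]]-[z,a]=-2b .\]
The invariance of $\varpi$ gives $\varpi(a,[w,[u,a]]+[u,[w,a]])=0$, that is, $3\varpi(a,b)=0$. This is the last contradiction.
\end{proof}

\begin{lem}\label{count}
If $\chi=\prod e_i^{-d_i}$ with all $d_i>0$, then $m=\sum d_i$.
\end{lem}
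\begin{proof}
Choose a maximal multi-index $\nu$ such that the Bedford--Taylor product $\Xi=\bigwedge_i(-dd^c\ell_i)^{\nu_i}$ is nonzero. Then $dd^c\ell_i\w\Xi=0$ for all $i$. Since $\Xi$ is annihilated by the $z_i$ and $Jz_i$, the positive current
\[\Xi'=\Xi\w\bigwedge_id\ell_i\w d^c\ell_i\]
is nonzero. It descends to $Y$, where it has bidegree $(r+|\nu|,r+|\nu|)$.

Let $1\le j\le n-r-|\nu|$ and $l=n-r-|\nu|-j$. Put $p_i=jd_i-\nu_i$, and choose $F_i$ with $F_i''(t)=t^{p_i-2}$. The measure
\[\bigwedge_idd^cF_i(\ell_i)\w\Xi\w\omega^j\w\eta^l=\prod_i\ell_i^{p_i-2}\ \Xi'\w\omega^j\w\eta^l\]
is $\Gamma$-invariant. It is positive and nonzero, because $l\le m-r-|\nu|$. We regard it on a compact modification of $M$ on which $\eta$ is smooth.

If some $p_i\ne1$, take $F_i$ to be a multiple of $t^{p_i}$ or of $\log t$. Replacing $dd^cF_i(\ell_i)$ by $d^cF_i(\ell_i)$ then gives an invariant primitive, contradicting Stokes' theorem. So $\nu_i+1=jd_i$ for all $i$ and all allowed $j$. Hence only $j=1$ is allowed, and $m=r+|\nu|=\sum d_i$.
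\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The converse was shown in Section 2.2, and Case II is Proposition \ref{caseII}. In Case I we have $\dim\fa=2$, and there are two possibilities.

\emph{(A) The algebra $\fI$ acts trivially on $\fa$.} Then every $\fa^\sigma$ is central, so $\fI$ is abelian. For each $D_i$, Lemma \ref{grading} gives $\fv=0$, $d=1$, $c=\frac12$ and $p=2$. Hence $\fI=\fz=\fa\oplus\bigoplus\C z_i$ and $\chi=\prod e_i^{-1}$. Lemma \ref{count} gives $m=r$, and so $2n=\dim\fI+r$.

\emph{(B) The algebra $\fI$ acts nontrivially on $\fa$.} Then $p=1$, and $[\fI,\fI]$ is the sum of the conjugates of the line $\fa^\fu=[\fI,\fa]$. It is contained in $\fz$.

Suppose $[\fI,\fI]=\fa^\fu$. This line is rational, so it has trivial weight. By Lemma \ref{grading}(ii), each $z_i$ acts nontrivially on $\fa$, and hence $e_i=\chi^{-1}$. Then $r=1$, and Lemma \ref{count} gives $n=2$, which is excluded.

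So $\fa^\fu$ has other conjugates, and they are among the lines $\C z_j$. For each conjugate line, let the corresponding \emph{block} be the sum of the $\fa^\sigma$ that have this line as their invariant line. Different blocks commute.

For the block of $z_j$ we have $c=1$ and $d=2$, so $\dim\fv=2$. In each $\fa^\sigma$ of this block, the second weight vector brackets to $z_j$ with another such vector. Both therefore have $D_j$-degree $\frac12$. Thus the block is the Heisenberg algebra $\C z_j\oplus\fv$.

By conjugation, all blocks are three-dimensional Heisenberg algebras, and $\fI$ is their direct sum. The block containing $\fa$, taken modulo $\fa$, is a line of the socle, say $\C z_1$. The centres of the other blocks are $\C z_2,\dots,\C z_r$. So $\dim\fI=3r$ and $\chi=e_1^{-1}\prod_{j\ge2}e_j^{-2}$. Lemma \ref{count} gives $m=2r-1$, and again $2n=\dim\fI+r$.

\smallskip
In both cases $\Gamma/\Gamma_1$ has Hirsch length $r$. The characters $e_i$ are independent, so after passing to finite index $\Gamma/\Gamma_1\cong\Z^r$. The $D_i$ form the basis dual to the $\log e_i$. Hence the modulus of a weight is determined by its values under the $D_i$.

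In case (A), the trace condition for the $D_i$ shows that a nonzero rational submodule of $\fI$ contains $\fa$ and all the $z_i$. So $\fI_\Q$ is irreducible. It is therefore a line over a number field $E$ of degree $r+2=n+1$, on which $\Z^r$ acts by units. The two weights of $\fa$ are distinct and have the same modulus, so they are complex conjugate. Thus $E$ has exactly one complex place, and $\Z^r$ has finite index in $\cO_E^\times$.

In case (B), the weights of $\fI/[\fI,\fI]$ form one Galois orbit. The two weights in the first block are real, and they are distinguished by $D_1$. In the $j$-th block, $j\ge2$, the two weights are distinct by conjugation. Both have $D_i$-degree $\delta_{ij}/2$, so they have the same modulus and are complex conjugate.

Thus $\fI_\Q/[\fI_\Q,\fI_\Q]$ is a line over a field $E$ of degree $2r=n$ with exactly two real places. The blocks are real and are permuted by the Galois group, so they define a totally real subfield $F$ of index two. The bracket identifies $[\fI_\Q,\fI_\Q]$ with $\bigwedge_F^2E\cong F$. Again $\Z^r$ has finite index in $\cO_E^\times$.

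In both cases $\Z^r$ has no trivial weight on $\fI$, so its cohomology with coefficients in the layers of $\fI_\Q$ vanishes. The extension $1\to\Gamma_1\to\Gamma\to\Z^r\to1$ therefore splits virtually. In case (B) the two layers have no common weight, so the action of $\Z^r$ splits $\fI_\Q$ as $E\oplus F$. We obtain (ii) in case (A) and (iii) in case (B).
\end{proof}

Solvmanifolds with isomorphic fundamental groups are diffeomorphic \cite{Mo}, and the groups (ii) and (iii) are not virtually nilpotent. So the theorem takes the following form for solvmanifolds.

\begin{cor}
Let $\Gamma\backslash G$ be a solvmanifold of dimension $2n\ge6$ with a strict LCK structure, not assumed invariant. Then it is finitely covered by a solvmanifold with an invariant LCK structure: a Heisenberg nilmanifold, an Oeljeklaus--Toma manifold with one complex place, or a finite cover of a manifold of Example \ref{ex}. If $G$ is nilpotent, then $G\cong\R\times\Heis_{2n-1}$, as conjectured by Ugarte.
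\end{cor}

In the second alternative, as in the third, finite covers of the standard manifolds are allowed.

\end{document}
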